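\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\cU{\mathcal U}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bff{\mathbf f}
\def\bg{\mathbf g}
\def\bk{\mathbf k}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\def\bxi{{\bm\xi}}
\def\blam{{\bm\lambda}}
\def\eps{\varepsilon}
\def\wH{\mathrm H}
\def\ii{\mathrm i}
\def\mand{\qquad\text{and}\qquad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Multiplicatively dependent vectors]{The order of magnitude of the covering radius of multiplicatively dependent vectors}
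\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$, we show that the largest distance from a point of $\R^n$ of norm at most $H$ to the set of multiplicatively dependent integer vectors has exact order
$$
H(\log\log H)^{n(n-1)/2}(\log H)^{-(n+1)(n-2)/2}.
$$
This closes the gap between the bounds of Konyagin, Sha, Shparlinski and Stewart. Over an imaginary quadratic field we show that the corresponding saving is $(\log H)^{n^2/4+O(n)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A vector $\bv=(v_1,\dots,v_n)$ of non-zero complex numbers is called \emph{multiplicatively dependent} if $v_1^{k_1}\cdots v_n^{k_n}=1$ for some non-zero $\bk\in\Z^n$. For $S\subseteq\C$, let $\cM_n(S)$ be the set of such vectors in $S^n$.

Pappalardi, Sha, Shparlinski and Stewart~\cite{PSSS} counted these vectors. In particular, the number of elements of $\cM_n(\Z)$ of norm at most $H$ has order $H^{n-1}$. Konyagin, Sha, Shparlinski and Stewart~\cite{KSSS} then measured the holes in this set by the \emph{covering radius}
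$$
\rho_n(H;\Z)=\sup_{\substack{\bx\in\R^n\\ \|\bx\|\le H}}\ \inf_{\bv\in\cM_n(\Z)}\|\bx-\bv\|,
$$
where $\|\cdot\|$ is the Euclidean norm. They also considered its analogue
$$
\mu_n(H;\cO_K)=\sup_{\substack{\bx\in\C^n\\ \|\bx\|\le H}}\ \inf_{\bv\in\cM_n(\cO_K)}\|\bx-\bv\|
$$
for the ring of integers $\cO_K$ of an imaginary quadratic field $K$. Both quantities have order $H$ when $n=2$. For $n\ge3$, by~\cite[Theorems~1.7 and~1.8]{KSSS},
\begin{align}
\frac{H}{(\log H)^{C_0(n)}}&\ll\rho_n(H;\Z)\ll H\frac{(\log\log H)^{n-1}}{(\log H)^{n-2}},\label{eq:oldZ}\\
\frac{H}{(\log H)^{C_0(n)}}&\ll\mu_n(H;\cO_K)\ll H\frac{\log\log H}{(\log H)^{1/2}}.\label{eq:oldK}
\end{align}
The effective constant $C_0(n)$ comes from a theorem of Tijdeman, and thus from linear forms in logarithms. Stewart~\cite{Stew} has found holes among dependent vectors with algebraic coordinates of bounded degree and height. We know of no earlier improvement of the upper bounds in~\eqref{eq:oldZ} and~\eqref{eq:oldK}.

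Throughout, the constants implied by $O$, $\ll$ and $\gg$ depend at most on $n$ and $K$, unless stated otherwise, and $X\asymp Y$ means $X\ll Y\ll X$.

\subsection{Bounds on the covering radius}
Our main result determines $\rho_n(H;\Z)$ up to a constant factor.

\begin{theorem}\label{thm:Z}
For $n\ge3$ and $H\ge3$, we have
$$
\rho_n(H;\Z)\asymp H\,\frac{(\log\log H)^{n(n-1)/2}}{(\log H)^{(n+1)(n-2)/2}}.
$$
\end{theorem}

Thus the true exponents of $\log H$ for $n=3,4,5,\dots$ are $2,5,9,\dots$, where the upper bound in~\eqref{eq:oldZ} has $1,2,3,\dots$. The method also applies to imaginary quadratic fields.

\begin{theorem}\label{thm:K}
Let $K$ be an imaginary quadratic field. For $n\ge3$ and $H\ge3$, we have
$$
\frac{H}{(\log H)^{\lfloor n^2/4\rfloor-1}}\ll\mu_n(H;\cO_K)\ll H\,\frac{(\log\log H)^{n(n-1)/4}}{(\log H)^{(n+1)(n-2)/4}}.
$$
\end{theorem}

The two exponents of $\log H$ in Theorem~\ref{thm:K} agree for $n=3$, and both are $n^2/4+O(n)$. We do not determine the exact exponent for $n\ge4$. Neither theorem relies on linear forms in logarithms.

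\subsection{Hyperplanes spanned by short integer vectors}
After taking logarithms, the problem is essentially to approximate a point by a hyperplane spanned by integer vectors of length about $\log H/\log\log H$. Both upper bounds rest on the following result. Recall that an integer vector is \emph{primitive} if its coordinates have no common factor.

\begin{theorem}\label{thm:hyp}
Let $n\ge2$ and let $N$ be sufficiently large in terms of $n$. Let $q$ be either $1$ or a prime with $q\ge N^{1/2}$, and let $\Gamma$ be a sublattice of $\Z^n$ whose index divides $q$. If $\bxi\in\R^n$ satisfies
\begin{equation}\label{eq:hyp}
q(1+\|\bxi\|)\le N^{n(n-1)/2},
\end{equation}
then $\Gamma$ contains a primitive integer vector $\bk$ such that $|\bk\cdot\bxi|\ll\|\bk\|$ and the hyperplane $\bk^\perp$ is spanned by integer vectors of length $O(N)$.
\end{theorem}

For $q=1$, this says that every unit vector is within $O(N^{-n(n-1)/2})$ of such a hyperplane, which is best possible; see Section~\ref{sec:sharp}. Dirichlet's theorem, applied with $\|\bk\|\le N$, gives only $O(N^{-(n-1)})$, and this corresponds to the upper bound in~\eqref{eq:oldZ}. We instead take a random $\bk$, of length up to a constant times $N^{n-1}$, and show that few short integer vectors are orthogonal to it. Minkowski's second theorem then forces all successive minima of $\bk^\perp\cap\Z^n$ to be $O(N)$.

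A related problem, that of writing an integer vector as a combination of fewer than $n$ short integer vectors, has been studied by Schinzel~\cite{Sch} and Aliev~\cite{Ali}. There one bounds the product of the lengths, while we need to bound the largest of them.

\section{Preliminaries}

\subsection{Geometry of numbers}
Lattices need not have full rank, and $\det\Lambda$ is the covolume of $\Lambda$ in its span, with $\det\{\mathbf 0\}=1$. A sublattice is \emph{primitive} if the quotient by it is torsion-free. We use the following standard facts about a lattice $\Lambda$ of rank $r\le n$ in a Euclidean space; see~\cite{Cas,Schm}.

\begin{itemize}
\item[(G1)] $\Lambda$ has a \emph{reduced basis} $\bb_1,\dots,\bb_r$, by which we mean that $\|\bb_1\|\le\dots\le\|\bb_r\|$, that $\prod\|\bb_s\|\asymp\det\Lambda$, and that $\|\sum t_s\bb_s\|\gg\max|t_s|\|\bb_s\|$ for all real $t_s$. The number of points of $\Lambda$ of length at most $X$ is then $\asymp\prod(1+X/\|\bb_s\|)$.
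\item[(G2)] If a symmetric convex body $\mathcal C$ in the span of $\Lambda$ contains $r$ linearly independent points of $\Lambda$, then $\#(\Lambda\cap\mathcal C)\ll\operatorname{vol}\mathcal C/\det\Lambda$.
\item[(G3)] If $Y$ is a primitive sublattice of $\Lambda$ and $\Lambda^*$ is the dual lattice, then $\det(\Lambda^*\cap Y^\perp)=\det Y/\det\Lambda$.
\end{itemize}

For $N\ge1$, put $\cB=\{\bb\in\Z^n:\|\bb\|\le N\}$. By (G1), every $\Lambda\subseteq\Z^n$ of rank $r$ satisfies
\begin{equation}\label{eq:count}
\#(\Lambda\cap\cB)\ll N^{r-1}+N^r/\det\Lambda\ll N^r.
\end{equation}

\subsection{Subspaces spanned by short vectors}
Let $m\le n$, and let $E_i\subseteq\R^m$ be the span of the first $i$ standard basis vectors. In the next two lemmas, $V\subseteq\R^m$ is a subspace spanned by integer vectors of length at most $B$, where $B\ge1$.

\begin{lemma}\label{lem:repel}
For $\bz\in V$ and $1\le i<m$, there is $\bz'\in V\cap E_i$ with $\|\bz-\bz'\|\ll B^{m-i}\max_{s>i}|z_s|$.
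\end{lemma}

\begin{proof}
Project onto the last $m-i$ coordinates. Among the given spanning vectors choose $\bb_1,\dots,\bb_r$, with $r\le m-i$, whose projections form a basis of the projection of $V$. Then $\bz'=\bz-\sum t_s\bb_s$ lies in $E_i$ for some real $t_s$. A non-zero integer minor has absolute value at least $1$, so by Cramer's rule these coefficients are $O(B^{r-1}\max_{s>i}|z_s|)$.
\end{proof}

\begin{lemma}\label{lem:stair}
Suppose that $M/B$ is sufficiently large in terms of $n$. Let $y_1>0$ and $y_{i+1}=y_i/M^{m-i}$ for $1\le i<m$. If some $\bz\in V$ satisfies $|z_i-y_i|\le y_m/2$ for all $i$, then $V=\R^m$.
\end{lemma}

\begin{proof}
We have $y_i/2\le z_i\le2y_i$ for all $i$. For $i<m$, Lemma~\ref{lem:repel} gives $\bz'\in V\cap E_i$ with $|z_i'-z_i|\ll(B/M)^{m-i}y_i$, so that $z_i'\ne0$. These $m-1$ vectors, together with $\bz$, form a triangular basis of $\R^m$.
\end{proof}

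\subsection{Common divisors of linear forms}
The next lemma is a form of the geometric sieve of Ekedahl~\cite{Eke}; see also Bhargava~\cite[Theorem~3.3]{Bha}. Its proof ends with their elimination argument, adapted to allow composite moduli and large coefficients.

\begin{lemma}\label{lem:gcd}
Let $2\le c\le n$, $N,T\ge1$ and $\eps>0$. Let $\varphi:\Z^n\to\Z^c$ be given by a matrix with entries at most $N^n$ in absolute value, and suppose that the index $q$ of its image is $1$ or a prime. Let $\pr$ be the orthogonal projection onto a subspace of $\R^n$ of dimension $c-1$. Then the number of $\bb\in\cB$ with
$$
\varphi(\bb)\ne\mathbf 0\mand\|\pr\bb\|\le T\gcd\varphi(\bb)
$$
is $\ll N^{n-c+1}\left(T^{c-1}\log(2+N/T)+N^\eps\right)$. Here $\gcd$ refers to the coordinates, and the implied constant depends only on $n$ and $\eps$.
\end{lemma}

\begin{proof}
For an integer $g\ge1$, put $\Lambda_g=\varphi^{-1}(g\Z^c)$ and $g^*=\gcd(g,q)$. By the Smith normal form, in a suitable basis of $\Z^n$ we have
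\begin{equation}\label{eq:smith}
\Lambda_g=(g\Z)^{c-1}\times(g/g^*)\Z\times\Z^{n-c}.
\end{equation}
We claim that for $0<X\le N$,
\begin{equation}\label{eq:oneg}
\#\{\bb\in\Lambda_g\cap\cB:\|\pr\bb\|\le X\}\ll N^{n-c}+N^{n-c+1}\frac{g^*}{g}\Bigl(1+\frac Xg\Bigr)^{c-1}.
\end{equation}
If these points span a space of dimension at most $n-c$, we use~\eqref{eq:count}. Otherwise the dimension is $n-c+1+s$ with $0\le s\le c-1$. By~\eqref{eq:smith}, the exterior product of that many vectors of $\Lambda_g$ is divisible by $g^{s+1}/g^*$. So the part of $\Lambda_g$ in this space has determinant at least $g^{s+1}/g^*$. The section of the body $\|\bb\|\le N$, $\|\pr\bb\|\le X$ by this space has volume $O(N^{n-c+1}X^s)$, and~\eqref{eq:oneg} follows from (G2).

Write $g=\gcd\varphi(\bb)$. For $g\le N$ we apply~\eqref{eq:oneg} with $X=\min\{N,Tg\}$. The total is acceptable, since on separating the multiples of $q$ we find
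$$
\sum_{g\le N}\frac{g^*}{g}\min\Bigl\{\frac Ng,T\Bigr\}^{c-1}\le2\sum_{g\le N}\frac1g\min\Bigl\{\frac Ng,T\Bigr\}^{c-1}\ll T^{c-1}\log\Bigl(2+\frac NT\Bigr).
$$

Now let $g>N$, and note that $g\ll N^{O(1)}$. We may assume that the first $c$ columns of $\varphi$ have determinant $\Delta\ne0$. Write $g=g_1g_2$, where every prime factor of $g_1$ divides $\Delta$ and $\gcd(g_2,\Delta)=1$. For $\sigma>0$, the number of positive integers up to $G$ composed of primes dividing $\Delta$ is at most
$$
G^\sigma\prod_{p\mid\Delta}(1-p^{-\sigma})^{-1}\ll_\sigma(G|\Delta|)^\sigma.
$$
Hence there are $O(N^{\eps/2})$ possibilities for $g_1$, and we fix one. If $g_1>N$, then~\eqref{eq:oneg} with $X=N$ gives $\#(\Lambda_{g_1}\cap\cB)\ll N^{n-c+1}$.

If $g_1\le N$, then by~\eqref{eq:smith} the vector $\bb$ lies in one of at most $g_1^{n-c+1}$ classes modulo $g_1$, and we fix the class. Multiplying by an adjugate matrix, we see that $g$ divides $c$ integers
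\begin{equation}\label{eq:elim}
\Delta b_s+F_s(b_{c+1},\dots,b_n),\qquad s=1,\dots,c,
\end{equation}
which are not all zero, where the $F_s$ are integral linear forms determined by $\varphi$. Fix $s$ for which~\eqref{eq:elim} is non-zero. There are $O((N/g_1)^{n-c+1})$ choices for $b_s,b_{c+1},\dots,b_n$, and then $O(N^{\eps/2})$ choices for $g_2$ by the divisor bound. By~\eqref{eq:elim}, the other coordinates are now determined modulo $g_2$, hence modulo $g>N$, so they can be chosen in $O(1)$ ways. In all, $O(N^{n-c+1+\eps})$ vectors have $g>N$.
\end{proof}

\subsection{Logarithms of multiplicatively dependent vectors}
Whenever $H$ appears below, it is sufficiently large and we write
$$
L=\log H.
$$
For a positive rational $\gamma$, let $\wH(\gamma)$ be the larger of its numerator and denominator. Clearly,
\begin{equation}\label{eq:liou}
|\log\gamma|\ge1/\wH(\gamma)\qquad\text{if }\gamma\ne1.
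\end{equation}
The following lemma is in the spirit of Loxton and van der Poorten~\cite{LvdP}.

\begin{lemma}\label{lem:gen}
Let $m\le n$, and let $\alpha_1,\dots,\alpha_m$ be positive rationals with $\wH(\alpha_i)\le H$ which generate a group of rank $r$. Then there are a reduced basis $\bb_1,\dots,\bb_r$ of a sublattice of $\Z^m$ and positive rationals $\gamma_1,\dots,\gamma_r\ne1$ such that
$$
(\log\alpha_1,\dots,\log\alpha_m)=\sum_{s=1}^r\bb_s\log\gamma_s\mand\|\bb_s\|\log\wH(\gamma_s)\ll L.
$$
\end{lemma}

\begin{proof}
The vectors $\ba_p=(\ord_p\alpha_1,\dots,\ord_p\alpha_m)$, for $p$ prime, generate a lattice of rank $r$. Take a reduced basis, write $\ba_p=\sum_sc_{s,p}\bb_s$, and put $\gamma_s=\prod_pp^{c_{s,p}}$. The identity is clear, and $\gamma_s\ne1$ because the $\ba_p$ generate the lattice. By (G1),
$$
\|\bb_s\|\log\wH(\gamma_s)\le\sum_p|c_{s,p}|\|\bb_s\|\log p\ll\sum_p\|\ba_p\|\log p\le2mL,
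$$
as required.
\end{proof}

In the opposite direction we approximate real generators by arithmetic ones, as is done in the constructions of~\cite{KSSS}.

\begin{lemma}\label{lem:real}
Let $(\cO,F)$ be $(\Z,\R)$ or $(\cO_K,\C)$, with $K$ imaginary quadratic. There is $c_0=c_0(n)>0$ with the following property. Suppose that $\bz$ lies in the $F$-span of $n-1$ vectors of $\Z^n$ of length at most $c_0L/\log L$, and that $L/2\le\Re z_i\le2L$ for all $i$. Then there is $\bv\in\cM_n(\cO)$ with
$$
v_i=e^{z_i}\bigl(1+O(L^{-n^2})\bigr),\qquad i=1,\dots,n.
$$
\end{lemma}

\begin{proof}
Put $m=n-1$ and $T=4m(n^2+1)\log L$, and let $\bb_1,\dots,\bb_m$ be the given vectors. Write $\bz/T=\ba+\sum\theta_s\bb_s$, where $\ba$ is an integer combination of the $\bb_s$, and $\theta_s\in F$ with $|\Re\theta_s|\le1/2$. Then
$$
\bz=\sum_{s=1}^m\sum_{\pm}t_s^\pm(\ba\pm m\bb_s),\qquad\text{where}\quad t_s^\pm=\frac{T(1\pm\theta_s)}{2m}.
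$$
The vectors $\ba\pm m\bb_s$ are within $2mc_0L/\log L$ of $\Re\bz/T$. So for small $c_0$ their coordinates are integers in $[0,L]$. Since $\Re t_s^\pm\ge(n^2+1)\log L$, there are $\gamma_s^\pm\in\cO$ with $\gamma_s^\pm=e^{t_s^\pm}(1+O(L^{-n^2-1}))$. The numbers
$$
v_i=\prod_{s=1}^m\prod_\pm(\gamma_s^\pm)^{a_i\pm mb_{s,i}}\in\cO
$$
give the required approximation. Any non-zero integer vector orthogonal to all the $\bb_s$ gives a multiplicative relation between them.
\end{proof}

\section{Proof of the Approximation Result}

In this section we prove Theorem~\ref{thm:hyp}. Put $\eps=1/(2n)$, and let $A\ge1$ be a large constant depending only on $n$. It is fixed in Lemma~\ref{lem:adm}, and until then the implied constants do not depend on it.

\subsection{A box of candidates}
Consider the Euclidean norm
$$
\|\bk\|_\bxi=\bigl(\|\bk\|^2+(\bk\cdot\bxi)^2\bigr)^{1/2}.
$$
In this norm $\Gamma$ has determinant at most $q(1+\|\bxi\|^2)^{1/2}\le N^{n(n-1)/2}$. Take a reduced basis $\bg_1,\dots,\bg_n$ of $\Gamma$ for this norm, with lengths $1\le\nu_1\le\dots\le\nu_n$. Then $\nu_1\cdots\nu_n\le c_1N^{n(n-1)/2}$ for some $c_1=c_1(n)\ge1$. Let $d$ be the least integer with $d\ge2$ and
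$$
\nu_1\cdots\nu_d\le c_1N^{d(d-1)/2}.
$$
Thus $\nu_1\cdots\nu_s\ge N^{s(s-1)/2}$ for $0\le s<d$. Put $R=c_1AN^{d-1}$ and
$$
\bk_i=\bg_{d+1-i},\qquad U_i=R/\|\bk_i\|_\bxi,\qquad P_i=U_1\cdots U_i,\qquad1\le i\le d.
$$
Since $\nu_{d-i+1}\cdots\nu_d\le c_1N^{(d-1)+\dots+(d-i)}$, we have
\begin{equation}\label{eq:P}
P_i\ge AN^{i(i-1)/2}\mand A\le U_1\le\dots\le U_d.
\end{equation}
If $i<j\le2i$, then $P_j\le U_i^iU_j^{j-i}\le(U_iU_j)^{j/2}$. Hence
\begin{equation}\label{eq:U}
U_i\ge N^{(i-1)/2}\quad\text{for all }i,\qquad U_iU_j\ge N^{j-1}\quad\text{if }i<j\le2i.
\end{equation}

We choose $u_i\in\{1,\dots,\lfloor U_i\rfloor\}$ uniformly and independently, and put
$$
\bk=u_1\bk_1+\dots+u_d\bk_d\in\Gamma.
$$
For every choice of $\bu$ we have
\begin{equation}\label{eq:k}
\|\bk\|\le dR\mand|\bk\cdot\bxi|\le dR.
\end{equation}
For $0\le i\le d$, let $\Gamma_i$ be the set of integer points in the real span of $\bk_{i+1},\dots,\bk_d$. These vectors are part of a basis of $\Gamma$, so they generate a subgroup of index $1$ or $q$ in $\Gamma_i$.

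\subsection{Discarding degenerate candidates}
We equip $\Z^d$ with the norm $\|\by\|_U=(\sum U_i^2y_i^2)^{1/2}$, and write $\det_U$ for determinants in this norm. Put
$$
\cU=\{\bu\in\Z^d:|u_i|\le U_i\text{ for all }i\}\mand W_i=\Z^i\times\{0\}^{d-i}.
$$
Let $Y$ be a non-zero primitive sublattice of $\Z^d$. We call $Y$ \emph{closed} if its orthogonal complement $Y^\perp$, for the standard scalar product, is spanned by points of $\cU$. We apply (G3) to the lattice $\prod U_i\Z$, and (G2) to the section of the cube $[-1,1]^d$ by the rescaled space $Y^\perp$. This gives $\#(\cU\cap Y^\perp)\ll P_d/\det_UY$ for closed $Y$, that is,
\begin{equation}\label{eq:prob}
\Pr(\bu\perp Y)\ll1/{\det}_UY\qquad\text{if $Y$ is closed}.
\end{equation}

We call $s$ a \emph{jump} of $Y$ if $Y\cap W_s\ne Y\cap W_{s-1}$. At a jump the rank increases by one, and
\begin{equation}\label{eq:jump}
{\det}_U(Y\cap W_s)\ge U_s\,{\det}_U(Y\cap W_{s-1}).
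\end{equation}
The \emph{type} of $Y$ is the pair $(i,j)$, where $j$ is the largest jump and $i$ is the second largest, with $i=0$ if $Y$ has rank one. For $j\ge3$ put
$$
D(i,j)=\begin{cases}N^{j}&\text{if }j=i+1,\\ N^{i+1+\eps}&\text{if }j\ge i+2.\end{cases}
$$
We say that $\bu$ is \emph{admissible} if the following three conditions hold.
\begin{itemize}
\item[(a)] We have $\gcd(u_1,u_2)=1$ and $U_1u_2\ge N$.
\item[(b)] The image of $\bk$ in $\Gamma_0/\Gamma_2\cong\Z^2$ is primitive, and the Euclidean distance from $\bk$ to the span of $\Gamma_2$ is at least $R/A$.
\item[(c)] Every closed $Y\perp\bu$ of rank $1$ or $2$, and of type $(i,j)$ with $j\ge3$, satisfies $\det_UY\ge D(i,j)$.
\end{itemize}

\begin{lemma}\label{lem:adm}
If $A$ and $N$ are sufficiently large, then $\bu$ is admissible with probability at least $1/3$.
\end{lemma}

\begin{proof}
\emph{Condition} (a). We have $\gcd(u_1,u_2)>1$ with probability at most $\sum_pp^{-2}<1/2$. We have $U_1u_2<N$ with probability $O(N/P_2)=O(1/A)$.

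\emph{Condition} (b). The images of $\bk_1,\bk_2$ generate a subgroup of index $1$ or $q$ in $\Gamma_0/\Gamma_2$. So for coprime $u_1,u_2$ the image of $\bk$ is primitive, unless $q$ is prime and $u_1,u_2$ satisfy a fixed non-trivial linear congruence modulo $q$. This has probability $O(1/q+1/U_1)=O(N^{-1/2}+1/A)$.

For $s=1,2$, let $\bff_s$ be the component of $\bk_s/\|\bk_s\|_\bxi$ orthogonal to $\Gamma_2$ in the standard sense. Choose $t_1,t_2$ with $t_1^2+t_2^2=1$ such that $\bff=t_1\bff_1+t_2\bff_2$ is orthogonal to $\bxi$. Then $\|\bff\|=\|\bff\|_\bxi\gg1$ by (G1), so $\|\bff_s\|\gg1$ for $s=1$ or $s=2$. The distance in (b) equals $R\|u_1\bff_1/U_1+u_2\bff_2/U_2\|$. Once $u_{3-s}$ is fixed, it is less than $R/A$ for only $O(1+U_s/A)$ values of $u_s$. This has probability $O(1/A)$.

\emph{Condition} (c). Fix $(i,j)$ with $j\ge3$. By~\eqref{eq:prob}, it suffices to bound the sum $\Sigma$ of $1/\det_UY$ over the primitive $Y$ of rank at most $2$ and type $(i,j)$ with $\det_UY<D(i,j)$. We count those with $\det_UY\le D$, where $D\le D(i,j)$, and then sum over dyadic $D$.

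If $i=0$, then $Y$ is generated by a vector of $W_j\setminus W_{j-1}$. This forces $D\ge U_j$, so there are $O(D^j/P_j)$ lattices. By~\eqref{eq:P},
$$
\Sigma\ll D(0,j)^{j-1}/P_j\le N^{(j-1)(1+\eps-j/2)}\le N^{-1/2}.
$$

If $i\ge1$, then $Y\cap W_{j-1}=\Z\by$ with a primitive $\by\in W_i\setminus W_{i-1}$, and $U_i\le\|\by\|_U\le D/U_j$ by~\eqref{eq:jump}. For $\lambda\ge U_i$, there are $O(\lambda^i/P_i)$ such $\by$ with $\lambda\le\|\by\|_U<2\lambda$. Project $W_j$ along $\by$, orthogonally for the norm $\|\cdot\|_U$. The resulting lattice has rank $j-1$ and determinant $P_j/\|\by\|_U$, and it is generated by vectors of length at most $U_j\le D/\lambda$. The lattice $Y$ is determined by a vector of this projection of length at most $D/\lambda$. By (G2), the number of $Y$ is therefore
$$
\ll\sum_\lambda\frac{\lambda^i}{P_i}\cdot\frac{\lambda(D/\lambda)^{j-1}}{P_j}=\frac{D^{j-1}}{P_iP_j}\sum_\lambda\lambda^{i+2-j},
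$$
where $\lambda$ runs through the numbers $2^sU_i\le D/U_j$, $s\ge0$.

For $j=i+1$ this is $O(D^j/P_j^2)$, whence
$$
\Sigma\ll N^{j(j-1)}/P_j^2\le A^{-2}.
$$
For $j\ge i+2$, the bounds~\eqref{eq:P} and~\eqref{eq:U} give
$$
\Sigma\ll\frac{N^{(j-2)(i+1+\eps)}\log N}{U_i^{j-2-i}P_iP_j}\le N^{(j-2)(i+3)/2-j(j-1)/2+n\eps}\log N\le\frac{\log N}{N^{1/2}},
$$
because $(j-2)(i+3)\le(j-2)(j+1)=j(j-1)-2$.

Altogether, the probability that $\bu$ is not admissible is at most $1/2+O(1/A+N^{-1/2}\log N)$.
\end{proof}

We now fix $A$, so that $R\asymp N^{d-1}$. The restriction on the rank in (c) can be removed.

\begin{lemma}\label{lem:det}
Let $\bu$ be admissible, and let $Y\perp\bu$ be a non-zero primitive sublattice of $\Z^d$. Then $\det_UY\ge N$. If $Y$ is closed and of type $(i,j)$ with $j\ge3$, then $\det_UY\ge D(i,j)$.
\end{lemma}

\begin{proof}
Let $\by\perp\bu$ be a non-zero integer vector. If $\by\in W_2$, then by (a) it is an integer multiple of $(u_2,-u_1,0,\dots,0)$ and $\|\by\|_U\ge N$. Otherwise $\|\by\|_U\ge U_3\ge N$. Together with~\eqref{eq:jump}, this proves the first assertion.

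For the second, by (c) we may assume that $Y$ has rank at least $3$. Then $i\ge2$, and the same argument gives $\det_UY\ge NU_iU_j$. By~\eqref{eq:U}, this is at least $N^j$ if $j=i+1$, and at least $NU_iU_{i+2}\ge N^{i+2}$ if $j\ge i+2$.
\end{proof}

\subsection{Counting short orthogonal vectors}

\begin{lemma}\label{lem:few}
There is an admissible $\bu$ with $\#(\bk^\perp\cap\cB)\ll N^{n-d}$.
\end{lemma}

\begin{proof}
For $\bb\in\cB$, put $\beta(\bb)=(\bk_1\cdot\bb,\dots,\bk_d\cdot\bb)$. Then $\bk\cdot\bb=\bu\cdot\beta(\bb)$.

We first consider the $\bb\perp\bk$ with $\beta(\bb)\in W_2$. They are orthogonal to $\Z\bk+\Gamma_2$. For admissible $\bu$, condition (b) shows that this is a primitive sublattice of $\Z^n$ of rank $d-1$ and determinant at least $R/A\ge N$. By (G3) and~\eqref{eq:count}, there are $O(N^{n-d})$ such $\bb$. This settles the case $d=2$, so we assume that $d\ge3$.

For $\beta(\bb)\notin W_2$, let $p(\bb)$ be the probability that $\bu$ is admissible and $\bk\cdot\bb=0$. By Lemma~\ref{lem:adm}, it is enough to prove that
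\begin{equation}\label{eq:goal}
\sum_{\bb\in\cB,\ \beta(\bb)\notin W_2}p(\bb)\ll N^{n-d}.
\end{equation}

For $0\le i<d$ and $\beta(\bb)\notin W_i$, let $\beta^{(i)}(\bb)$ be the vector $\beta(\bb)$ with its first $i$ coordinates replaced by zeros, and put
$$
h_i(\bb)=\|\beta^{(i)}(\bb)\|_U/\gcd\beta^{(i)}(\bb).
$$
We claim that for $i\le d-2$ and $T\ge1$, the number of $\bb\in\cB$ with $\beta(\bb)\notin W_i$ and $h_i(\bb)\le RT$ is
\begin{equation}\label{eq:height}
\ll N^{n-d+i+1}\bigl(T^{d-i-1}\log(2+N/T)+N^\eps\bigr).
\end{equation}
Indeed, the span of $\Gamma_i$ contains a subspace $S\perp\bxi$ of dimension $d-i-1$. A unit vector $\bff=\sum_{s>i}t_s\bk_s$ in $S$ has $\|\bff\|_\bxi=1$, so $|t_s|\ll U_s/R$ by (G1). Hence the projection of $\bb$ onto $S$ has length $O(\|\beta^{(i)}(\bb)\|_U/R)$. Also $\|\bk_s\|\le R\le N^n$ for large $N$. Thus~\eqref{eq:height} follows from Lemma~\ref{lem:gcd} with $c=d-i$ and $\varphi(\bb)=(\bk_s\cdot\bb)_{s>i}$. The index of the image of this map is that of $\sum_{s>i}\Z\bk_s$ in $\Gamma_i$, which is $1$ or $q$.

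Now suppose that $p(\bb)>0$. Let $Y$ be the set of vectors of $\Z^d$ orthogonal to all of $\cU\cap\beta(\bb)^\perp$. Then $Y$ is closed and contains $\beta(\bb)$, and a point of $\cU$ is orthogonal to $\beta(\bb)$ if and only if it is orthogonal to $Y$. In particular, some admissible $\bu$ is orthogonal to $Y$.

Let $(i,j)$ be the type of $Y$. Since $\cU$ contains the standard basis vectors, we have $\beta(\bb)\in W_j\setminus W_{j-1}$, and so $j\ge3$. The projection of $Y$ onto the last $d-i$ coordinates has rank one and contains $\beta^{(i)}(\bb)$. Therefore $\det_UY\ge h_i(\bb)\det_U(Y\cap W_i)$. From~\eqref{eq:prob} and Lemma~\ref{lem:det} we obtain
$$
p(\bb)\ll\frac1{D(i,j)}\mand p(\bb)\ll\begin{cases}1/h_0(\bb)&\text{if }i=0,\\ 1/(Nh_i(\bb))&\text{if }i\ge1.\end{cases}
$$
We fix $(i,j)$ and divide the corresponding terms of~\eqref{eq:goal} into four cases.

\subsubsection*{Case 1} Suppose that $j=i+1$. As $\bb$ is orthogonal to $\bk_{j+1},\dots,\bk_d$, there are $O(N^{n-d+j})$ terms. Each is $O(N^{-j})$.

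\subsubsection*{Case 2} Suppose that $j\ge i+2$ and $h_i(\bb)\le R$. By~\eqref{eq:height}, there are $O(N^{n-d+i+1+\eps})$ terms. Each is $O(N^{-i-1-\eps})$.

\subsubsection*{Case 3} Suppose that $i\ge1$ and $h_i(\bb)>R$, or that $i=0$ and $h_0(\bb)>RN$. There are $O(N^n)$ terms. Each is $O(1/(RN))=O(N^{-d})$.

\subsubsection*{Case 4} Suppose that $i=0$ and $R<h_0(\bb)\le RN$. We apply~\eqref{eq:height} with $T$ running through the powers of $2$ in $[1,2N]$. Since $d\ge3$, these terms contribute
$$
\ll\frac{N^{n-d+1}}{R}\sum_T\left(T^{d-2}\log\Bigl(2+\frac NT\Bigr)+\frac{N^\eps}{T}\right)\ll\frac{N^{n-1}}R.
$$

Each case contributes $O(N^{n-d})$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}
Take $\bu$ as in Lemma~\ref{lem:few}. By (b), the vector $\bk$ is primitive and $\|\bk\|\gg R$. So~\eqref{eq:k} gives $|\bk\cdot\bxi|\ll\|\bk\|$. The lattice $\bk^\perp\cap\Z^n$ has determinant $\|\bk\|\ll N^{d-1}$. If $\bb_1,\dots,\bb_{n-1}$ is a reduced basis of it, then by (G1),
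$$
N^{n-d}\gg\#(\bk^\perp\cap\cB)\gg\prod_{s=1}^{n-2}\frac N{\|\bb_s\|}\gg\frac{N^{n-2}\|\bb_{n-1}\|}{N^{d-1}}.
$$
Hence $\|\bb_{n-1}\|\ll N$, which completes the proof.

\section{Proofs of the Estimates for the Covering Radius}

Both covering radii lie between $1$ and $H+\sqrt n$, so we may indeed assume that $H$ is large. In the proofs of the lower bounds, coordinates in $\R^n$ and $\C^n$ are numbered from $0$ to $n-1$, and $C$ is a large constant on which the implied constants do not depend.

\subsection{Proof of the lower bound of Theorem~\ref{thm:Z}}
Put
$$
M=CL/\log L,\qquad Q=L^{1/100},\qquad X=L^{(n-2)/2}\ge L^{1/2}.
$$
Let $y_0=0$, $y_1=L/M^{n-1}$ and $y_{i+1}=y_i/M^{n-1-i}$ for $1\le i\le n-2$. Then
\begin{equation}\label{eq:y}
y_1\le\frac{(\log L)^{n-1}}{X^2},\qquad y_2\le\frac{(\log L)^{2n-3}}{X^4},\qquad y_{n-1}=\frac L{M^{n(n-1)/2}}.
\end{equation}

We choose $t\in[L-n-1,L-n]$ such that
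\begin{equation}\label{eq:t}
|\sigma t+\tau y_1-a\log\gamma|>QX^{-3}
\end{equation}
for all integers $\sigma,\tau,a$ with $0<|\sigma|\le QX$ and $|\tau|\le QX$, and for all positive rationals $\gamma\ne1$ with $\wH(\gamma)\le Q$. To see that this is possible, note that there are $O(Q^4X^2)$ triples $(\sigma,\tau,\gamma)$. For each of them, by~\eqref{eq:liou}, only $O(|\sigma|Q)$ values of $a$ are relevant, and each value excludes an interval of length $2QX^{-3}/|\sigma|$. So the excluded set has measure $O(Q^6/X)=o(1)$.

The point $\bx=(e^{t+y_0},\dots,e^{t+y_{n-1}})$ has norm at most $H$, and its coordinates have order $H$. By~\eqref{eq:y}, it suffices to show that no $\bv\in\cM_n(\Z)$ with positive coordinates satisfies
\begin{equation}\label{eq:near}
|\log v_i-t-y_i|\le y_{n-1}/4,\qquad i=0,\dots,n-1.
\end{equation}
Suppose that $\bv$ is such a vector, and write $\log\bv=(\log v_0,\dots,\log v_{n-1})$.

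We first show that the ratios $v_1/v_0,\dots,v_{n-1}/v_0$ are multiplicatively independent. The vector $\bz$ of their logarithms satisfies $|z_i-y_i|\le y_{n-1}/2$. Write $\bz=\sum_{s\le r}\bb_s\log\gamma_s$ as in Lemma~\ref{lem:gen}. The basis is reduced, so $|\log\gamma_s|\ll\|\bz\|\ll L^{-1/2}$. By~\eqref{eq:liou} we get $\log\wH(\gamma_s)\gg\log L$, and hence $\|\bb_s\|\ll L/\log L$. For large $C$, Lemma~\ref{lem:stair} with $m=n-1$ now gives $r=n-1$, as claimed. In other words,
\begin{equation}\label{eq:sum}
\bw\in\Z^n\setminus\{\mathbf 0\},\quad\bw\cdot\log\bv=0\quad\Longrightarrow\quad w_0+\dots+w_{n-1}\ne0.
\end{equation}

It follows that $v_0,\dots,v_{n-1}$ generate a group of rank exactly $n-1$. We apply Lemma~\ref{lem:gen} again, this time to the $v_i$, and write
$$
\log\bv=\sum_{s=1}^{n-1}\bb_s\log\gamma_s
$$
with new $\bb_s$ and $\gamma_s$. Let $\bk$ be the vector product of $\bb_1,\dots,\bb_{n-1}$. Then
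$$
0=\bk\cdot\log\bv=(k_0+\dots+k_{n-1})t+O(\|\bk\|y_1),
$$
and so~\eqref{eq:sum} yields
$$
\|\bb_{n-1}\|^{n-1}\ge\|\bk\|\gg L/y_1=M^{n-1}.
$$
Thus $\gamma=\gamma_{n-1}$ satisfies $\log\wH(\gamma)\ll L/M=C^{-1}\log L$. For large $C$ we obtain $\wH(\gamma)\le Q$.

The integer vectors orthogonal to $\bb_1,\dots,\bb_{n-2}$ form a lattice of rank $2$. Since $\|\bb_s\|\ll L$, its determinant is $O(L^{n-2})$ by (G3). Hence it contains some $\bw\ne\mathbf 0$ with $\|\bw\|\ll X$. Put $\sigma=w_0+\dots+w_{n-1}$ and $a=\bw\cdot\bb_{n-1}$. By~\eqref{eq:near},
\begin{equation}\label{eq:final}
a\log\gamma=\bw\cdot\log\bv=\sigma t+w_1y_1+O(Xy_2).
\end{equation}
If $\sigma\ne0$, this contradicts~\eqref{eq:t}, since $Xy_2=o(QX^{-3})$. If $\sigma=0$, then $|a\log\gamma|\ll Xy_1=o(1/Q)$, so $a=0$ by~\eqref{eq:liou}. Then~\eqref{eq:final} contradicts~\eqref{eq:sum}. This proves the lower bound.

\subsection{Proof of the upper bound of Theorem~\ref{thm:Z}}\label{sec:upZ}
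Let $\bx\in\R^n$ with $\|\bx\|\le H$. If $|x_i|\le HL^{-n^2}$ for some $i$, we replace $x_i$ by $1$ and round the other coordinates to non-zero integers. This gives an element of $\cM_n(\Z)$ within $O(HL^{-n^2})$ of $\bx$, which is more than enough. So we may assume that all coordinates of
$$
\blam=(\log|x_1|,\dots,\log|x_n|)
$$
lie in $[L-n^2\log L,L]$. Put
$$
N=c_2L/\log L\mand\delta=2nLN^{-n(n-1)/2},
$$
where $c_2=c_2(n)>0$ is small. Theorem~\ref{thm:hyp} applies with $q=1$ and $\bxi=\blam/\delta$. It gives a hyperplane $\bk^\perp$, spanned by integer vectors of length at most $c_0L/\log L$, which contains a point $\bz$ with $\|\bz-\blam\|\ll\delta$. Note that $\delta=o(1)$, as $n\ge3$. By Lemma~\ref{lem:real}, there is $\bv\in\cM_n(\Z)$ with $v_i=|x_i|(1+O(\delta))$ for all $i$. Changing the signs of coordinates preserves multiplicative dependence. Hence $\rho_n(H;\Z)\ll\delta H$, as required.

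\subsection{Proof of the lower bound of Theorem~\ref{thm:K}}
Put $m=n-1$, $r=\lceil m/2\rceil$ and $M=CL$. Let
$$
\eta_1=M^{-(n-2)}\mand\eta_{s+1}=\eta_s/M^{m-2s},\quad1\le s<r.
$$
Since $n-2+(r-1)(m-r)=\lfloor n^2/4\rfloor-1$, we have $\eta_r=M^{1-\lfloor n^2/4\rfloor}$. Define $y_1,\dots,y_m$ by $y_{2s-1}=\eta_s$ and $y_{2s}=\ii\eta_s$, where $\ii=\sqrt{-1}$, and take
$$
\bx=\frac H{2n}(1,e^{y_1},\dots,e^{y_m}).
$$
Suppose that some $\bv\in\cM_n(\cO_K)$ is within a sufficiently small constant multiple of $\eta_rH$ of $\bx$. Then $v_j/v_0=e^{z_j}$ with $|z_j-y_j|\le\eta_r/10$ for $1\le j\le m$.

Let $V\subseteq\R^n$ be spanned by the vectors
$$
\bigl(\ord_{\mathfrak p}v_0,\ \ord_{\mathfrak p}(v_1/v_0),\ \dots,\ \ord_{\mathfrak p}(v_m/v_0)\bigr),
$$
where $\mathfrak p$ runs through the non-zero prime ideals of $\cO_K$. They have length $O(L)$, and $V\ne\R^n$ because $\bv$ is dependent. Taking norms from $K$ shows that $(\log|v_0|,\Re\bz)\in V$. By Lemma~\ref{lem:repel}, this point is within $O(L^{n-1}\eta_1)=O(L/C)$ of $V\cap E_1$. Hence $E_1\subseteq V$ for large $C$. So $V=\R\times V'$, where $V'$ is a proper subspace of $\R^m$ spanned by integer vectors of length $O(L)$.

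By (G1) and (G3), the orthogonal complement of $V'$ is spanned by integer vectors $\bk$ of length $O(L^{m-1})$. For each of them, $e^{\bk\cdot\bz}=\prod(v_j/v_0)^{k_j}$ is a unit of $\cO_K$, and thus a twelfth root of unity. As $|\bk\cdot\bz|\ll1/C$, we get $\bk\cdot\bz=0$. Therefore both $\Re\bz$ and $\Im\bz$ lie in $V'$.

For $s<r$, we apply Lemma~\ref{lem:repel} with $i=2s$ to these two vectors. The error is $O(L^{m-2s}\eta_{s+1})=O(\eta_s/C)$. We obtain two vectors of $V'\cap E_{2s}$ whose entries in positions $2s-1$ and $2s$ differ from those of $(\eta_s,0)$ and $(0,\eta_s)$, respectively, by at most $\eta_s/5$. So they span $E_{2s}/E_{2s-2}$. In the same way, $\Re\bz$ and $\Im\bz$ themselves span $\R^m/E_{2r-2}$. Hence $V'=\R^m$, and this contradiction proves the lower bound.

\subsection{Proof of the upper bound of Theorem~\ref{thm:K}}
Let $\bx\in\C^n$ with $\|\bx\|\le H$. We define $\blam$ and $N$ as in Section~\ref{sec:upZ}, and may again assume that all $\lambda_j$ lie in $[L-n^2\log L,L]$. This time we put
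$$
\delta=2\bigl(nLN^{-n(n-1)/2}\bigr)^{1/2}
$$
and choose a prime $q\in[1/\delta,2/\delta]$. As $n\ge3$, we have $q\ge N^{1/2}$. Rounding the arguments of the $x_j$, we find $\ba\in\Z^n$ with
$$
x_j=\exp(\lambda_j+2\pi\ii a_j/q)(1+O(\delta)),\qquad j=1,\dots,n.
$$
We apply Theorem~\ref{thm:hyp} with
$$
\bxi=\blam/\delta\mand\Gamma=\{\bk\in\Z^n:\bk\cdot\ba\equiv0\pmod q\}.
$$
Condition~\eqref{eq:hyp} holds because $q(1+\|\bxi\|)\le4nL/\delta^2=N^{n(n-1)/2}$.

The resulting $\bk$ is primitive and $\bk\cdot\ba/q$ is an integer. So there is $\bw\in\Z^n$ with $\ba/q-\bw\in\bk^\perp$. There is also $\blam'\in\bk^\perp$ with $\|\blam'-\blam\|\ll\delta$. Lemma~\ref{lem:real}, applied to
$$
\bz=\blam'+2\pi\ii(\ba/q-\bw),
$$
gives $\bv\in\cM_n(\cO_K)$ with $v_j=x_j(1+O(\delta))$ for all $j$. Thus $\mu_n(H;\cO_K)\ll\delta H$, which is the stated bound.

\section{The exponent in Theorem~\ref{thm:hyp}}\label{sec:sharp}

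We finish by checking that the exponent $n(n-1)/2$ in~\eqref{eq:hyp} cannot be increased, even for $q=1$. Take $\by$ as in Lemma~\ref{lem:stair}, with $m=n$, $y_1=1$, $B=N$, and $M$ a large constant multiple of $N$. Then $\|\by\|\asymp1$, and the distance from $\by$ to any hyperplane spanned by integer vectors of length at most $N$ exceeds $M^{-n(n-1)/2}/2$. Together with Theorem~\ref{thm:hyp}, this shows that the largest distance from a unit vector of $\R^n$ to the union of these hyperplanes has exact order $N^{-n(n-1)/2}$.

\end{document}
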